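\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ov}{\overline}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calD}{\mathcal{D}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Fourier series on products of finite groups]{Failure of Carleson's theorem and the exact Weyl multiplier on products of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Carleson's theorem fails for Fourier series, summed in their standard order, on the countable power of any nonabelian finite solvable group, for almost every choice of bases in the representation spaces. We also find its exact substitute: $\log n$ is a Weyl multiplier for every product system with bounded factors, and no sequence of smaller order is. The upper bound comes from a monotone energy on the phase plane, and the lower bound from tensor products of nearly monomial matrix coefficients.
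\end{abstract}

\maketitle

\section{Introduction}

Our subject is the almost everywhere convergence of the partial sums
\[
S_Nf=\sum_{n<N}\ip{f}{\psi_n}\psi_n
\]
on a product $G=\prod_{k\ge0}\Gamma_k$ of finite groups of orders $m_k\geq2$, with its Haar probability measure $\mu$. The functions $\psi_n$ are defined as follows. For each $k$, choose an orthonormal basis $(v_j)$ in the space of each irreducible unitary representation $\pi$ of $\Gamma_k$, taking one $\pi$ from each equivalence class. List the normalized coefficients $\sqrt{\dim\pi}\,\ip{\pi(\cdot)v_j}{v_l}$ as $\varphi_k^0=1,\varphi_k^1,\dots,\varphi_k^{m_k-1}$, in any order that starts with the constant. Put $M_0=1$, $M_{k+1}=m_kM_k$, and
\begin{equation}\label{e.system}
\psi_n(x)=\prod_{k\ge0}\varphi_k^{n_k}(x_k),\qquad n=\sum_{k\ge0}n_kM_k,\quad 0\le n_k<m_k.
\end{equation}
This orthonormal basis of $L^2(G)$ is called a \emph{representative product system} \cite{GT}. A nondecreasing sequence $W(n)\geq 1$ is a \emph{Weyl multiplier} for it if $\sum c_n\psi_n$ converges almost everywhere whenever $\sum|c_n|^2W(n)<\infty$. The analog of Carleson's theorem would say that $W=1$ is one. We first prove a weaker statement.

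\begin{theorem}\label{t.upper}
Suppose $m_k\le m$ for all $k$. Then for every $L\geq1$
\begin{equation}\label{e.upper}
\big\|\max_{N<M_L}|S_Nf|\big\|_{2}\le\sqrt{2(m-1)L}\,\|f\|_2,
\end{equation}
and $\log(n+3)$ is a Weyl multiplier for $(\psi_n)$.
\end{theorem}

The proof does not use the group structure. It applies to tensor products of arbitrary orthonormal systems with at most $m$ elements each, and to the larger class described in Section~\ref{s.term}.

Our second result says that nothing better is true in general. A representation $\pi$ is \emph{monomial} in an orthonormal basis $e_1,\dots,e_d$ if every $\pi(x)$ permutes the lines $\mathbb{C}e_i$.

\begin{theorem}\label{t.lower}
Suppose that every $\Gamma_k$ equals a fixed group $\Gamma$, which has an irreducible representation $\pi$ of dimension $d\ge2$ that is monomial in a basis $e_1,\dots,e_d$. Let $v^k_1,\dots,v^k_d$ be the basis chosen for $\pi$ in the $k$th factor, and set
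\[
\theta_k=\max_{i\ne l}|\ip{v^k_l}{e_i}|.
\]
The following hold whatever the other bases and the enumerations are.
\begin{enumerate}
\item[(i)] If $\sum_{k:\,\theta_k<\epsilon}\theta_k=\infty$ for every $\epsilon>0$, then there is a continuous $f$ on $G$ with $\sup_N|S_Nf|=\infty$ almost everywhere.
\item[(ii)] Suppose that $c_1k^{-1/2}\le\theta_k\le c_2k^{-1/2}$ for all large $k$, where $c_1,c_2>0$. If $W\ge1$ is nondecreasing and $\liminf W(n)/\log n=0$, then such an $f$ can be found with $\sum|\ip{f}{\psi_n}|^2W(n)<\infty$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c.main}
Let $\Gamma$ be a nonabelian finite solvable group, for instance $S_3$, and let $G$ be its countable power.
\begin{enumerate}
\item[(i)] If the bases are chosen independently and uniformly at random, then almost surely there is a continuous function whose Fourier series diverges almost everywhere.
\item[(ii)] For a suitable choice of bases, a nondecreasing $W\geq1$ is a Weyl multiplier if and only if $\liminf W(n)/\log n>0$.
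\end{enumerate}
\end{corollary}

When the groups $\Gamma_k$ are cyclic, \eqref{e.system} is a Vilenkin system. Carleson's theorem \cite{Carleson} was extended to the Walsh system by Billard \cite{Billard} and to Vilenkin systems with bounded $m_k$ by Gosselin \cite{Gosselin}. Schipp \cite{Schipp} extended it to more general product systems with unimodular factors. For nonabelian factors the functions $\psi_n$ are neither unimodular nor uniformly bounded. Their study in \cite{GT,Toledo} concerns norm convergence, which can fail in $L^p$ for $p\ne2$. As far as we know, almost everywhere convergence for $f\in L^2$ had not been decided, and the best Weyl multiplier available for the whole class was the sequence $\log^2n$ of Rademacher and Menshov.

Theorem~\ref{t.upper} is the counterpart of the Kolmogorov--Seliverstov--Plessner theorem for trigonometric series; see \cite{KS} for the classical theory. The usual proof of that theorem relies on the logarithmic growth of the Lebesgue functions. This is not available here, since $\|\psi_n\|_1\|\psi_n\|_\infty$ can grow like a power of $n$. On the negative side, divergent square-summable Walsh and trigonometric series are obtained by rearrangement; see \cite{Lewko} for the history and for the recent solution of Kolmogorov's rearrangement problem. No rearrangement is made in Theorem~\ref{t.lower}.

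One case is not settled here. If all factors carry the \emph{same} bases, Theorem~\ref{t.upper} applies, but we do not know whether Carleson's theorem holds. Proposition~\ref{p.tensor} shows only that the norm of the maximal operator is then at least $c/\theta$ when the common value $\theta$ of the $\theta_k$ is small and positive. Thus no bound can be uniform in the basis.

\subsection{Structure of the paper}
Sections~\ref{s.term} and \ref{s.aux} set up the notation and collect some elementary facts. Section~\ref{s.energy} proves the energy inequality behind Theorem~\ref{t.upper}. Its bookkeeping is that of the Walsh phase plane \cite{Thiele}, and the use of a quantity that is monotone across scales follows the Bellman function method \cite{NTV}. Section~\ref{s.tensor} constructs finite examples. The theorems are deduced in Section~\ref{s.proofs}, where the examples are combined on independent coordinates in the standard way (cf.\ \cite{Lewko}).

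\subsection{Notational conventions}
Inner products are linear in the first entry, and finite groups carry normalized counting measure. We write $x_{<k}=(x_0,\dots,x_{k-1})$, and define $x_{\le k}$, $x_{\ge k}$ and $x_{>k}$ similarly. Integration in a group of variables is with respect to the corresponding product probability measure. The constants $c,C>0$, and those in the $O(\cdot)$ notation, depend only on $d$.

\section{Terminology}\label{s.term}

Let $X_0,X_1,\dots$ be probability spaces, let $m_k\geq 2$ be integers, and define $M_k$ as above. For $k,q\ge0$ let $\varphi_{k,q}$ be a measurable function of $x_{\le k}$, with $\varphi_{k,0}=1$. Assume that for every $p\ge0$ and every $x_{<k}$ the functions
\begin{equation}\label{e.cond}
x_k\mapsto\varphi_{k,q}(x_{<k},x_k),\qquad pm_k\le q<(p+1)m_k,
\end{equation}
are orthonormal in $L^2(X_k)$. We call
\[
\psi_n=\prod_{k\ge0}\varphi_{k,\lfloor n/M_k\rfloor},\qquad n\geq 0,
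\]
an \emph{adapted product system}. The system \eqref{e.system} is of this form. So are the Walsh systems of biased Bernoulli measures and G\'at's Vilenkin-like systems \cite{Gat}.

Fix $L$. For $n<M_L$ the function $\psi_n$ depends only on $x_{<L}$, so we work on $X=X_0\times\dots\times X_{L-1}$. For $0\le k\le L$, a \emph{frequency interval of level $k$} is a set of integers
\[
\omega=[qM_k,(q+1)M_k)\subset[0,M_L).
\]
Its \emph{wave packet} is
\[
\psi_\omega=\prod_{k\le l<L}\varphi_{l,\lfloor n/M_l\rfloor},
\]
which does not depend on the choice of $n\in\omega$. An interval $\omega$ of level $k+1$ is the union of its \emph{children} $\omega_0<\dots<\omega_{m_k-1}$ of level $k$. We have
\begin{equation}\label{e.child}
\psi_{\omega_a}=\psi_\omega\,\varphi_\omega^a,
\end{equation}
where $(\varphi_\omega^a)_{0\le a<m_k}$ is one of the families \eqref{e.cond}.

\begin{claim}\label{cl.orth}
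For fixed $x_{<k}$, the wave packets of level $k$ are orthonormal as functions of $x_{\ge k}$. In particular the $\psi_n$ are orthonormal. Moreover, if $f=\sum_{n<M_L}c_n\psi_n$ and $\omega$ has level $k$, then
\begin{equation}\label{e.factor}
\sum_{n\in\omega}c_n\psi_n=\psi_\omega F_\omega,\qquad\text{where } F_\omega=F_\omega(x_{<k}),\quad \|F_\omega\|_2^2=\sum_{n\in\omega}|c_n|^2.
\end{equation}
\end{claim}

\begin{proof}
The first statement follows from \eqref{e.child} by downward induction on $k$, integrating first in $x_{>k}$ and then in $x_k$. For $n\in\omega$, the function $\psi_n$ is $\psi_\omega$ times a function of $x_{<k}$. This gives the factorization in \eqref{e.factor}. The value of $\|F_\omega\|_2$ follows because $\int|\psi_\omega|^2\,dx_{\ge k}=1$.
\end{proof}

Let $N:X\to[0,M_L)$ be measurable and integer valued, and put $E_\omega=\{x:N(x)\in\omega\}$. Sorting the integers $n<N(x)$ by the highest digit in which they differ from $N(x)$ gives
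\begin{equation}\label{e.decomp}
S_{N(x)}f(x)=\sum_{k<L}\ \sum_{\omega\text{ of level }k+1}\ \sum_{b<a}1_{E_{\omega_a}}(x)\,\psi_{\omega_b}(x)F_{\omega_b}(x_{<k}).
\end{equation}

\section{Auxiliary estimates}\label{s.aux}

We use Schur's orthogonality relations in the following form. Coefficients of inequivalent irreducible representations are orthogonal, and if $\pi$ is irreducible of dimension $d$ then
\begin{equation}\label{e.schur}
d\int_\Gamma\ip{\pi(x)v}{u}\,\ov{\ip{\pi(x)v'}{u'}}\,dx=\ip{v}{v'}\,\ov{\ip{u}{u'}}.
\end{equation}

The next lemma will let us make a certain first order term real.

\begin{lemma}\label{l.poly}
Let $p$ be a polynomial of degree less than $d$ with $p(0)=0$. There is a $z$ with $|z|=1$ such that $p(z)$ is real and $p(z)\ge2^{-d}|p(1)|$.
\end{lemma}

\begin{proof}
We may assume that $p$ is not constant. Let $t$ be the largest real number in the image of the closed unit disc. By the open mapping theorem, $t>0$ and $t$ is not attained in the open disc. So $t=p(z)$ for some $|z|=1$, and
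\[
t-p(y)=t\prod_j(1-y/z_j)
\]
with at most $d-1$ factors and all $|z_j|\ge1$. Taking $y=1$ gives $|p(1)|\le(1+2^{d-1})t\le2^dt$.
\end{proof}

Finally we record the Paley--Zygmund inequality.

\begin{lemma}\label{l.pz}
On a probability space, if $\|h\|_1\ge\alpha>0$ and $\|h\|_2\le\beta$, then $\mu\{|h|\ge\alpha/2\}\ge\alpha^2/(4\beta^2)$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $\alpha\le\alpha/2+\beta\,\mu\{|h|\ge\alpha/2\}^{1/2}$.
\end{proof}

\section{An energy inequality}\label{s.energy}

Throughout this section $(\psi_n)$ is an adapted product system, and $L$ and $N(\cdot)$ are fixed. Let $g\in L^2(X)$. For $\omega$ of level $k+1$ and $a\ne b$ define
\[
R_{\omega,a,b}(x_{<k})=\int1_{E_{\omega_a}}\,g\,\ov{\psi_{\omega_b}}\,dx_{\ge k},
\]
and put
\[
\calD_k=\sum_{\omega\text{ of level }k+1}\ \sum_{a\ne b}\|R_{\omega,a,b}\|_2^2 .
\]
Bessel's inequality bounds each $\calD_k$ separately. The point of the next proposition is that their sum is bounded.

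\begin{proposition}\label{p.energy}
We have $\sum_{k<L}\calD_k\le2\|g\|_2^2$.
\end{proposition}

\begin{proof}
For $\omega$ of level $k$ define two functions of $x_{<k}$,
\[
G_\omega=\int1_{E_\omega}\,g\,\ov{\psi_\omega}\,dx_{\ge k},\qquad
H_\omega=\int1_{E_\omega}\,|g|\,|\psi_\omega|\,dx_{\ge k},
\]
and let
\[
\calE_k=\sum_{\omega\text{ of level }k}\big(\|G_\omega\|_2^2+\|H_\omega\|_2^2\big).
\]
There is a single interval of level $L$, and for it $G_\omega=g$ and $H_\omega=|g|$. Thus $\calE_L=2\|g\|_2^2$, and it suffices to prove
\begin{equation}\label{e.mono}
\calE_k+\calD_k\le\calE_{k+1},\qquad 0\le k<L.
\end{equation}

Fix $\omega$ of level $k+1$. We pass from $\omega$ to its children in two steps, first splitting the set $E_\omega$ and then integrating in $x_k$. Define the functions of $x_{\le k}$
\[
G^a=\int1_{E_{\omega_a}}\,g\,\ov{\psi_\omega}\,dx_{>k},\qquad
H^a=\int1_{E_{\omega_a}}\,|g|\,|\psi_\omega|\,dx_{>k}.
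\]
Then $G_\omega=\sum_aG^a$, $H_\omega=\sum_aH^a$ and $|G^a|\le H^a$. Therefore, pointwise,
\begin{multline}\label{e.split}
|G_\omega|^2+H_\omega^2-\sum_a\big(|G^a|^2+(H^a)^2\big)\\
=\sum_{a\ne a'}\big(\Re\, G^a\ov{G^{a'}}+H^aH^{a'}\big)\ge0.
\end{multline}
The terms $H_\omega$ were included in the energy to make this difference nonnegative.

For the second step, \eqref{e.child} gives
\[
G_{\omega_a}=\int G^a\,\ov{\varphi^a_\omega}\,dx_k,\qquad
R_{\omega,a,b}=\int G^a\,\ov{\varphi^b_\omega}\,dx_k,\qquad
H_{\omega_a}=\int H^a|\varphi^a_\omega|\,dx_k .
\]
For fixed $x_{<k}$, Bessel's inequality and the Cauchy--Schwarz inequality in $L^2(X_k)$ yield
\begin{equation}\label{e.bessel}
|G_{\omega_a}|^2+\sum_{b:\,b\ne a}|R_{\omega,a,b}|^2\le\int|G^a|^2\,dx_k,\qquad
H_{\omega_a}^2\le\int(H^a)^2\,dx_k .
\end{equation}
Add these two inequalities, sum over $a$, and apply \eqref{e.split}. Integrating in $x_{<k}$ and summing over $\omega$ gives \eqref{e.mono}.
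\end{proof}

\begin{proposition}\label{p.max}
For every adapted product system and all coefficients $c_n$,
\[
\Big\|\max_{N<M_L}\Big|\sum_{n<N}c_n\psi_n\Big|\Big\|_2^2\le2\sum_{k<L}(m_k-1)\sum_{n<M_L}|c_n|^2 .
\]
\end{proposition}

\begin{proof}
Let $f=\sum_{n<M_L}c_n\psi_n$, and let $N(x)$ be the least index at which the maximum is attained. For $g\in L^2(X)$, \eqref{e.decomp} gives
\[
\int S_{N(x)}f(x)\,\ov{g(x)}\,dx=\sum_{k<L}\ \sum_{\omega\text{ of level }k+1}\ \sum_{b<a}\int F_{\omega_b}\ov{R_{\omega,a,b}}\,dx_{<k}.
\]
For each $k$, \eqref{e.factor} shows that
\[
\sum_{\omega}\sum_{b<a}\|F_{\omega_b}\|_2^2\le(m_k-1)\|f\|_2^2 .
\]
By Cauchy--Schwarz and Proposition~\ref{p.energy}, the integral is therefore bounded in modulus by
\[
\Big(\sum_{k<L}(m_k-1)\Big)^{1/2}\|f\|_2\Big(\sum_{k<L}\calD_k\Big)^{1/2}
\le\Big(2\sum_{k<L}(m_k-1)\Big)^{1/2}\|f\|_2\|g\|_2 .
\]
The proposition follows by duality.
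\end{proof}

\section{A lower bound for tensor products}\label{s.tensor}

We now assume the setting of Theorem~\ref{t.lower} and write $m=|\Gamma|$. The main result of this section is Proposition~\ref{p.tensor}, which rests on a computation in a single factor.

In the monomial basis, the coefficients in one column of $\pi$ have disjoint supports, so a point $x\in\Gamma$ singles out one of them. After the basis is turned through a small angle $\theta$, the point $x$ still singles out the right coefficient up to a loss of order $\theta^2$. The partial sum ending just before that coefficient, however, acquires a bias of order $\theta$. In a product of $\theta^{-2}$ factors the losses stay bounded while the biases add up.

We suppress the index $k$, and let $P_b$ be the orthogonal projection of $L^2(\Gamma)$ onto $\mathbb C\varphi^b$.

\begin{proposition}\label{p.one}
There is $\theta_*>0$, depending only on $d$, with the following property. If $0<\theta\le\theta_*$, then there are a function $w$ on $\Gamma$ with $|w|=1$ and mean zero, and a map $a:\Gamma\to\{1,\dots,m-1\}$, such that the functions
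\[
D(x)=P_{a(x)}w(x),\qquad T(x)=\sum_{b<a(x)}P_bw(x)
\]
satisfy
\begin{gather}
\|D\|_2\le1,\qquad\|T\|_2\le C\theta,\label{e.norms}\\
|\ip{D}{w}-1|\le C\theta^2,\qquad\Re\ip{T}{w}\ge c\,\theta.\label{e.pairings}
\end{gather}
\end{proposition}

\begin{proof}
Put $U_{il}=\ip{v_l}{e_i}$. Multiplying the $v_l$ by unimodular constants changes neither $\theta$ nor the projections $P_b$, so we may assume $U_{ll}\ge0$. The matrix $U$ is unitary, and its off-diagonal entries are at most $\theta$ in modulus. Hence
\begin{equation}\label{e.unitary}
U_{ll}=1+O(\theta^2),\qquad U_{li}=-\ov{U_{il}}+O(\theta^2)\quad(i\ne l).
\end{equation}
Define
\[
u_{lj}(x)=\sqrt d\,\ip{\pi(x)v_j}{v_l},\qquad w_i(x)=\sqrt d\,\ip{\pi(x)e_1}{e_i}.
\]
The $u_{lj}$ are among the functions $\varphi^b$, and the $w_i$ are orthogonal to all the other $\varphi^b$. By \eqref{e.schur},
\begin{equation}\label{e.uw}
\ip{u_{lj}}{w_i}=U_{1j}\,\ov{U_{il}}.
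\end{equation}

The sets $E_i=\{x:\pi(x)e_1\in\mathbb Ce_i\}$ partition $\Gamma$, and $|w_i|=\sqrt d\,1_{E_i}$. Let $a_i\geq1$ be the index with $\varphi^{a_i}=u_{i1}$, and write $l\prec i$ if $a_l<a_i$. Set $a(x)=a_i$ on $E_i$, and
\[
w=d^{-1/2}\sum_i\zeta_iw_i,
\]
where the unimodular numbers $\zeta_i$ will be chosen at the end. Then $|w|=1$, the mean of $w$ is zero, and $1_{E_i}w=d^{-1/2}\zeta_iw_i$. By \eqref{e.uw},
\begin{equation}\label{e.coef}
\ip{w}{u_{l1}}=d^{-1/2}U_{11}\sum_i\zeta_iU_{il},\qquad
\ip{w}{u_{lj}}=O(\theta)\quad(j\ne1).
\end{equation}

We first prove \eqref{e.norms}. The $a_i$ are distinct, so
\[
\|D\|_2^2\le\sum_i\|P_{a_i}w\|_2^2\le1 .
\]
By \eqref{e.uw} and \eqref{e.unitary}, $\|u_{l1}-w_l\|_2^2=2-2U_{11}U_{ll}=O(\theta^2)$. Since $w_l$ vanishes on $E_i$ for $l\ne i$, we get $\|1_{E_i}u_{l1}\|_2=O(\theta)$ for such $l$. Together with \eqref{e.coef}, this shows that $\|1_{E_i}P_bw\|_2=O(\theta)$ for all $b\ne a_i$. At most $d^2$ of the $P_bw$ are nonzero, so $\|T\|_2=O(\theta)$.

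Next put
\[
Q(\zeta)=\frac1d\sum_{l\prec i}\zeta_l\ov{\zeta_i}\,\ov{U_{il}} .
\]
We have
\[
\ip{T}{w}=d^{-1/2}\sum_i\ov{\zeta_i}\sum_{b<a_i}\ip{w}{\varphi^b}\ip{\varphi^b}{w_i}.
\]
If $\varphi^b=u_{lj}$ with $j\ne1$, both inner products are $O(\theta)$. If $\varphi^b=u_{l1}$ with $l\prec i$, they are $d^{-1/2}\zeta_l+O(\theta)$ and $U_{11}\ov{U_{il}}$. All other terms vanish. Thus
\begin{equation}\label{e.T}
\ip{T}{w}=Q(\zeta)+O(\theta^2).
\end{equation}
In the same way, by \eqref{e.uw}, \eqref{e.coef} and \eqref{e.unitary},
\begin{align}
\ip{D}{w}&=\frac{U_{11}^2}{d}\sum_iU_{ii}\ov{\zeta_i}\sum_l\zeta_lU_{li}
=1+\frac1d\sum_{l\ne i}\zeta_l\ov{\zeta_i}\,U_{li}+O(\theta^2)\notag\\
&=1-Q(\zeta)+\ov{Q(\zeta)}+O(\theta^2).\label{e.D}
\end{align}
In the last step the terms with $l\prec i$ give $-Q$, and those with $i\prec l$ give $\ov Q$.

It remains to choose $\zeta$ so that $Q(\zeta)$ is real and at least $c\theta$. If $\theta_*$ is small, \eqref{e.unitary} provides a pair $l\prec i$ with $|U_{il}|\ge\theta/2$. The monomials $\zeta_l\ov{\zeta_i}$ with $l\prec i$ are distinct characters of the $d$-dimensional torus. By Parseval's identity there is therefore a point $\eta$ of the torus with $|Q(\eta)|\ge\theta/(2d)$.

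Let $r(i)\in\{1,\dots,d\}$ be the rank of $i$ in the order $\prec$. For $|z|=1$ take $\zeta_i=\eta_iz^{-r(i)}$. Then $Q(\zeta)=p(z)$, where $p$ is a polynomial of degree less than $d$ with $p(0)=0$ and $p(1)=Q(\eta)$. By Lemma~\ref{l.poly} we can choose $z$ so that $Q(\zeta)$ is real and at least $2^{-d-1}\theta/d$. Now \eqref{e.pairings} follows from \eqref{e.T} and \eqref{e.D}, after decreasing $\theta_*$ if necessary.
\end{proof}

\begin{proposition}\label{p.tensor}
There is $c_0>0$, depending only on $d$, with the following property. Let $K$ be a nonempty finite set of indices such that
\[
0<\theta_k\le\theta_*\quad(k\in K),\qquad\sum_{k\in K}\theta_k^2\le c_0 .
\]
Put $A=\sum_{k\in K}\theta_k$, $\kappa=\max K$ and $I_K=[m^\kappa,m^{\kappa+1})$. Then there are functions $f$ and $N$ on $G$, depending only on $(x_k)_{k\in K}$, such that $|f|=1$, the Fourier coefficients of $f$ vanish outside $I_K$, the values of $N$ lie in $I_K$, and
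\[
\mu\{x:|S_{N(x)}f(x)|\ge cA\}\ge c .
\]
\end{proposition}

\begin{proof}
For $k\in K$ let $w_k,a_k,D_k,T_k$ be given by Proposition~\ref{p.one}. Set
\[
f(x)=\prod_{k\in K}w_k(x_k),\qquad N(x)=\sum_{k\in K}a_k(x_k)m^k .
\]
If $\ip{f}{\psi_n}\ne0$, then the nonzero digits of $n$ are exactly those in $K$, because each $w_k$ has mean zero. Hence $n\in I_K$, and likewise $N(x)\in I_K$.

Sort the integers $n<N(x)$ by the highest digit in which they differ from $N(x)$. Since $\sum_bP_b$ is the identity on each factor, we obtain
\[
h(x):=S_{N(x)}f(x)=\sum_{k\in K}\Big(\prod_{l\in K,\ l>k}D_l(x_l)\Big)T_k(x_k)\Big(\prod_{l\in K,\ l<k}w_l(x_l)\Big).
\]
By \eqref{e.norms}, $\|h\|_2\le CA$. Moreover
\[
\ip{h}{f}=\sum_{k\in K}\ip{T_k}{w_k}\prod_{l\in K,\ l>k}\ip{D_l}{w_l}.
\]
By \eqref{e.pairings}, each product here differs from $1$ by at most $e^{Cc_0}-1$. We also have $|\ip{T_k}{w_k}|\le C\theta_k$. For small $c_0$ it follows that
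\[
\|h\|_1\ge\Re\ip{h}{f}\ge cA-C(e^{Cc_0}-1)A\ge cA/2 .
\]
Lemma~\ref{l.pz} completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{t.upper} and \ref{t.lower}}\label{s.proofs}

\begin{proof}[Proof of Theorem~\ref{t.upper}]
Inequality \eqref{e.upper} is a special case of Proposition~\ref{p.max}. The rest of the argument applies to every adapted product system with $m_k\le m$.

Suppose $\sum|c_n|^2\log(n+3)<\infty$. For $j\geq0$ let $B_j=[M_{2^j},M_{2^{j+1}})$ and $\beta_j^2=\sum_{n\in B_j}|c_n|^2$. Since $\log n\ge2^j\log2$ on $B_j$, we have $\sum2^j\beta_j^2<\infty$, and hence $\sum\beta_j<\infty$. Thus the series $\sum_j\big(\sum_{n\in B_j}c_n\psi_n\big)$ converges absolutely almost everywhere. Put
\[
h_j=\max_{N\in B_j}\Big|\sum_{n\in B_j,\ n<N}c_n\psi_n\Big| .
\]
Proposition~\ref{p.max} with $L=2^{j+1}$ gives $\|h_j\|_2^2\le4m\,2^j\beta_j^2$. So $\sum h_j^2$ is integrable and $h_j\to0$ almost everywhere. Together these facts show that $\sum c_n\psi_n$ converges almost everywhere.
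\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.lower}]
Suppose that $K_1,K_2,\dots$ satisfy the hypotheses of Proposition~\ref{p.tensor} and that $\max K_j<\min K_{j+1}$. Let $f_j,N_j,A_j$ be the corresponding objects. Suppose also that the numbers $\epsilon_j>0$ satisfy
\begin{equation}\label{e.glue}
\sum_j\epsilon_j<\infty,\qquad\epsilon_jA_j\to\infty .
\end{equation}
Then $f=\sum\epsilon_jf_j$ is continuous. The intervals $I_{K_j}$ are disjoint and increasing, so
\[
S_{N_j(x)}f(x)=\sum_{i<j}\epsilon_if_i(x)+\epsilon_jS_{N_j(x)}f_j(x).
\]
The first sum is uniformly bounded. The events $\{|S_{N_j(x)}f_j(x)|\ge cA_j\}$ depend on disjoint sets of coordinates, and each has measure at least $c$. By the second Borel--Cantelli lemma, almost every $x$ lies in infinitely many of them. Hence $\sup_N|S_Nf|=\infty$ almost everywhere. It remains to choose $K_j$ and $\epsilon_j$.

For (i), we choose the $K_j$ inductively. Let
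\[
\delta_j=\min\big(1,\ \theta_*,\ c_0/(4^j+1)\big).
\]
Run through the indices $k$ beyond $K_{j-1}$ that satisfy $0<\theta_k<\delta_j$, and put them into $K_j$ until the sum of the $\theta_k$ first reaches $4^j$. The hypothesis of (i) guarantees that this happens. Then $4^j\le A_j\le4^j+1$ and $\sum_{K_j}\theta_k^2\le\delta_jA_j\le c_0$. The choice $\epsilon_j=2^{-j}$ satisfies \eqref{e.glue}.

For (ii), fix $0<\eta\le1$ with $2c_2^2\eta\le c_0$. For large $n$ the set $\{k:n\le k<(1+\eta)n\}$ satisfies the hypotheses of Proposition~\ref{p.tensor}, with $A\ge c'\sqrt n$ for some $c'>0$ independent of $n$. Since $W$ is nondecreasing and $\liminf W(n)/\log n=0$, there are arbitrarily large integers $n_j$ with
\[
n_{j+1}\ge2n_j,\qquad W(m^{2n_j})\le16^{-j}n_j .
\]
In particular $n_j\ge16^j$. Let $K_j$ be the set above with $n=n_j$, and let $\epsilon_j=2^jn_j^{-1/2}$. Then $\epsilon_j\le2^{-j}$ and $\epsilon_jA_j\ge c'2^j$, so \eqref{e.glue} holds. Finally $I_{K_j}\subset[0,m^{2n_j})$, and therefore
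\[
\sum_n|\ip{f}{\psi_n}|^2W(n)\le\sum_j\epsilon_j^2\,W(m^{2n_j})\le\sum_j4^{-j}<\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.main}]
Since $\Gamma$ is solvable and nonabelian, its quotient by the second derived subgroup is metabelian and nonabelian. Every irreducible representation of a finite metabelian group is induced from a one-dimensional character of a subgroup \cite[Chapter 6]{Isaacs}, and so is monomial in some orthonormal basis. Thus $\Gamma$ has a representation $\pi$ as in Theorem~\ref{t.lower}.

For random bases the $\theta_k$ are independent and identically distributed, and the event $\epsilon/2<\theta_k<\epsilon$ has positive probability for every small $\epsilon>0$. Almost surely, for every small rational $\epsilon$, it occurs for infinitely many $k$. Hence Theorem~\ref{t.lower}(i) applies, which proves (i).

For (ii), obtain $v^k_1,v^k_2$ by rotating $e_1,e_2$ through the angle $(k+1)^{-1/2}$, and let $v^k_l=e_l$ for $l\geq3$. Then $\theta_k=\sin\big((k+1)^{-1/2}\big)$. Theorem~\ref{t.lower}(ii) gives the necessity of the condition on $W$, and Theorem~\ref{t.upper} gives its sufficiency.
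\end{proof}

\end{document}
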